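# A short proof of the Borichev–Gröchenig–Lyubarskii theorem on Gaussian Gabor frames

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borichev, Gröchenig and Lyubarskii proved that the lower frame bound of the Gaussian Gabor system on $a\mathbb Z^2$ is comparable to $1-a^2$ near the critical density. We give a short, self-contained proof using Parseval's identity, Poisson summation for a Gaussian, and the triangle inequality. It places the lower frame bound between two values of one explicit theta series. The method also gives the exact asymptotic constant and extends to arbitrary lattices.

## 1. Introduction

Let $g(t)=e^{-\pi t^2}$, $T_xf(t)=f(t-x)$ and $M_\xi f(t)=e^{2\pi i\xi t}f(t)$. For $f\in L^2(\mathbb R)$ put
$$
Q_a(f)=\sum_{j,l\in\mathbb Z}|\langle f,M_{al}T_{aj}g\rangle|^2 .
$$
The optimal frame bounds of the Gaussian Gabor system on $a\mathbb Z^2$ are
$$
A(a)=\inf_{\|f\|=1}Q_a(f),\qquad B(a)=\sup_{\|f\|=1}Q_a(f).
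$$

**Theorem 1** (Borichev–Gröchenig–Lyubarskii [1]). *There are constants $0<c<C<\infty$ such that, for all $a\in(1/2,1)$,*
$$
c(1-a^2)\le A(a)\le C(1-a^2),\qquad c<B(a)<C .
$$

### Previous work

Lyubarskii [11] and Seip and Wallstén [12] proved that $A(a)>0$ for $a<1$. Janssen [7] gave a short proof of this by exhibiting dual windows.

The lower estimate for $A(a)$ in [1] combines Walnut's operator bound with a decay estimate for a dual window, which Gröchenig and Lyubarskii [6] constructed from the Weierstrass $\sigma$-function. The upper estimate is the longest part of [1]. It passes to the Fock space, builds a polynomial by atomizing the Riesz measure of a subharmonic function, and estimates the norm and the lattice samples of that polynomial. Kloos and Stöckler [10] later obtained linear lower estimates for certain other windows. I know of no proof of the two-sided estimate in Theorem 1 other than the one in [1].

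### What is new

For $\mu=(m,n)\in\mathbb Z^2$ let
$$
\varepsilon_\mu=(-1)^{m+n+mn}=\begin{cases}+1,&\mu\in2\mathbb Z^2,\\-1,&\mu\notin2\mathbb Z^2,\end{cases}
\qquad
E(r)=\sum_{\mu\in\mathbb Z^2}\varepsilon_\mu\, e^{-\pi r|\mu|^2/2}.
$$
We deduce Theorem 1 from the following explicit statement.

**Theorem 2.** *Let $0<a<1$ and $s=a^{-2}$. Then*
$$
\frac{s}{\sqrt2}\,E(s)\ \le\ A(a)\ \le\ \frac{s}{\sqrt2}\,E(2s-1).
$$
*Moreover, $E(1)=0$ and $E'>0$ on $[1,\infty)$.*

Section 2 contains the complete proof of both theorems. It uses no dual window, no entire functions and no approximation argument, and it does not assume that the system is a frame.

Section 3 is not needed for Theorem 1. It shows that $A(a)/(1-a^2)\to2.583\ldots$ as $a\to1$, and it extends Theorem 2 to all lattices. To my knowledge, the two-sided bound in Theorem 2, its extension and the limit are new.

The starting point is Janssen's representation of the frame operator [8] (see also Tolimieri and Orr [13]), which we reprove. Bounding each nonconstant term of it by its absolute value is known as the Janssen test [2]. For the Gaussian this test narrowly fails near $a=1$. We repair it by observing that the unitary operator at $2\mu$ is the square of the one at $\mu$, so the two terms cannot both take their worst values. The signs $\varepsilon_\mu$ are familiar from the exact formulas for frame bounds at odd integer density [9, 3].

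## 2. The proof

Throughout, $0<a<1$, $s=a^{-2}$ and $w_\mu=e^{-\pi s|\mu|^2/2}$. We use the unitary operators
$$
W(x,\xi)=e^{-\pi ix\xi}M_\xi T_x .
$$
They satisfy $W(kz)=W(z)^k$ for $k\in\mathbb Z$, $z\in\mathbb R^2$, and
$$
\langle W(x,\xi)f,f\rangle=\int_{\mathbb R} f(t-\tfrac x2)\,\overline{f(t+\tfrac x2)}\,e^{2\pi i\xi t}\,dt. \tag{1}
$$
Poisson summation for the Gaussian reads
$$
\sum_{j\in\mathbb Z}e^{-2\pi(t-bj)^2}=\frac1{b\sqrt2}\sum_{n\in\mathbb Z}e^{-\pi n^2/(2b^2)}e^{2\pi int/b}\qquad(b>0). \tag{2}
$$

### Step 1. Janssen's formula

Let $f\in L^2(\mathbb R)$ and $j\in\mathbb Z$. By Cauchy–Schwarz, the $1/a$-periodization of $|f|\,T_{aj}g$ lies in $L^2[0,1/a]$. Apply Parseval's identity to the periodization of $f\,T_{aj}g$, and use $g(t-y)g(t+y)=e^{-2\pi y^2}e^{-2\pi t^2}$. This gives
$$
\sum_l|\langle f,M_{al}T_{aj}g\rangle|^2
=\frac1a\sum_m e^{-\pi sm^2/2}\int_{\mathbb R} f(t-\tfrac m{2a})\,\overline{f(t+\tfrac m{2a})}\,e^{-2\pi(t-aj)^2}dt .
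$$
Sum over $j$, and use (2) with $b=a$ and then (1). Everything converges absolutely, and we obtain
$$
Q_a(f)=\frac s{\sqrt2}\sum_{\mu\in\mathbb Z^2}w_\mu\,\langle W(\mu/a)f,f\rangle . \tag{3}
$$

### Step 2. The lower estimate

The unitary operators $U_\mu=\varepsilon_\mu W(\mu/a)$ satisfy $U_0=I$ and $U_{2\mu}=U_\mu^2$. For a unit vector $f$ put
$$
d_\mu=1-\operatorname{Re}\langle U_\mu f,f\rangle=\tfrac12\|f-U_\mu f\|^2\ge0 .
$$
Then $d_0=0$. The triangle inequality gives $\|f-U_\mu^2f\|\le2\|f-U_\mu f\|$, that is,
$$
d_{2\mu}\le4d_\mu .
$$
Take real parts in (3). Since $-\varepsilon_\mu=1-2\cdot\mathbf 1_{2\mathbb Z^2}(\mu)$ and $w_{2\mu}=w_\mu^4$,
$$
\begin{aligned}
\frac{\sqrt2}{s}Q_a(f)&=\sum_\mu\varepsilon_\mu w_\mu(1-d_\mu)\\
&=E(s)+\sum_\mu w_\mu d_\mu-2\sum_\mu w_{2\mu}d_{2\mu}\\
&\ge E(s)+\sum_{\mu\ne0}(w_\mu-8w_\mu^4)\,d_\mu .
\end{aligned}\tag{4}
$$
For $\mu\neq0$ and $s\ge1$ we have $w_\mu\le e^{-\pi/2}<1/2$, so
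$$
p_\mu:=w_\mu-8w_\mu^4>0 .
$$
Hence $A(a)\ge sE(s)/\sqrt2$.

### Step 3. The upper estimate

The test function is a Gaussian cut into short pieces, which are then spread apart with alternating signs.

Let $\delta=1/a-a$, so that $0<\delta<1/a$ and $\delta/a=s-1$. Every real $t$ has a unique representation
$$
t=\frac a2+\frac ka+u,\qquad k\in\mathbb Z,\quad 0\le u<\frac1a .
$$
For $\psi\in L^2(\mathbb R)$ define
$$
J\psi(t)=\begin{cases}(-1)^k\,\psi(k\delta+u),&u<\delta,\\0,&u\ge\delta.\end{cases}
$$
The intervals $[k\delta,(k+1)\delta)$ tile $\mathbb R$, so $J$ is an isometry.

Replacing $t$ by $t-1/a$ replaces $k$ by $k-1$. Also, $t=(k\delta+u)+(k+\frac12)a$. These two facts give, respectively,
$$
T_{1/a}J=-JT_\delta,\qquad M_{1/a}J=-JM_{1/a}.
$$
Since $s=1+\delta/a$, it follows for $\mu=(m,n)$ that
$$
W(\mu/a)J=(-1)^{m+n}e^{-\pi ismn}JM_{n/a}T_{m\delta}=\varepsilon_\mu\,J\,W(m\delta,n/a). \tag{5}
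$$

By (1), the unit vector $\psi_\tau(t)=(2/\tau)^{1/4}e^{-\pi t^2/\tau}$ satisfies
$$
\langle W(x,\xi)\psi_\tau,\psi_\tau\rangle=e^{-\pi(x^2/\tau+\tau\xi^2)/2}. \tag{6}
$$
Take $\tau=a\delta$ and $f=J\psi_\tau$. Then $\|f\|=1$, and (5) and (6) give
$$
\langle W(\mu/a)f,f\rangle=\varepsilon_\mu e^{-\pi(s-1)|\mu|^2/2}.
$$
Substituting in (3), we get $A(a)\le Q_a(f)=sE(2s-1)/\sqrt2$.

### Step 4. The function $E$

By the definition of the signs,
$$
E(r)=2\sum_\mu e^{-2\pi r|\mu|^2}-\sum_\mu e^{-\pi r|\mu|^2/2}. \tag{7}
$$
Squaring (2) with $b=1$ and $t=0$ shows that $E(1)=0$. Differentiating (7) gives
$$
E'(s)=\frac\pi2\sum_{\mu\ne0}p_\mu|\mu|^2>0\qquad(s\ge1). \tag{8}
$$
This completes the proof of Theorem 2. ∎

### Proof of Theorem 1

Let $1/2<a<1$, so that $1<s<4$ and $1<2s-1<7$. Let $c_0>0$ and $C_0$ be the minimum and maximum of the continuous function $E'$ on $[1,7]$. Then $c_0(r-1)\le E(r)\le C_0(r-1)$ on that interval. Since $s(s-1)=s^2(1-a^2)$, Theorem 2 gives
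$$
\frac{c_0}{\sqrt2}\,(1-a^2)\le A(a)\le16\sqrt2\,C_0\,(1-a^2).
$$
The term $j=l=0$ of $Q_a(g/\|g\|)$ equals $\|g\|^2=1/\sqrt2$. Together with (3), this gives
$$
\frac1{\sqrt2}\le B(a)\le2\sqrt2\sum_\mu e^{-\pi|\mu|^2/2}.
$$
Taking $c$ small enough and $C$ large enough finishes the proof. ∎

## 3. Two complements

### 3.1. The exact asymptotic constant

The test function of Step 3 is asymptotically optimal.

**Theorem 3.** *As $a\uparrow1$,*
$$
A(a)=\kappa\,(1-a^2)+O\big((1-a^2)^2\big),
$$
*where*
$$
\kappa=\sqrt2\,E'(1)=-\frac\pi{\sqrt2}\sum_{\mu\in\mathbb Z^2}\varepsilon_\mu|\mu|^2e^{-\pi|\mu|^2/2}=2.583\ldots
$$

*Proof.* We keep the last sum in (4) and bound it below by the usual commutator argument for the uncertainty principle.

Put $h=s-1$ and let $\|f\|=1$. For $\mu=(m,n)\ne0$ set
$$
\nu=(-n,m),\qquad U=U_\mu,\qquad V=U_\nu,\qquad D=d_\mu+d_\nu,\qquad x=\pi h|\mu|^2 .
$$
Then $UV=e^{-2\pi is|\mu|^2}VU=e^{-2ix}VU$. We also have $[U,V]=[I-U,I-V]$ and $\|(I-U^*)f\|=\|(I-U)f\|$, and likewise for $V$. Therefore
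$$
2|\sin x|\,|\langle VUf,f\rangle|=|\langle[U,V]f,f\rangle|\le2\|f-Uf\|\,\|f-Vf\|\le2D .
$$
Moreover, $\|f-VUf\|\le\|f-Uf\|+\|f-Vf\|$, so
$$
|\langle VUf,f\rangle|\ge1-\tfrac12\|f-VUf\|^2\ge1-2D .
$$
Combining these inequalities and using $x-x^2\le|\sin x|\le x$, we get
$$
D\ge\frac{|\sin x|}{1+2|\sin x|}\ge|\sin x|-2\sin^2x\ge x-3x^2 .
$$

The map $\mu\mapsto\nu$ permutes $\mathbb Z^2\setminus\{0\}$, and $0<p_\nu=p_\mu\le e^{-\pi|\mu|^2/2}$. Hence, by (8),
$$
\sum_{\mu\ne0}p_\mu d_\mu=\frac12\sum_{\mu\ne0}p_\mu(d_\mu+d_\nu)
\ge hE'(s)-\frac{3\pi^2h^2}{2}\sum_\mu|\mu|^4e^{-\pi|\mu|^2/2}.
$$
The right side does not depend on $f$. So (4) and Theorem 2 give
$$
E(1+h)+hE'(1+h)-O(h^2)\le\frac{\sqrt2}sA(a)\le E(1+2h).
$$
Both ends equal $2hE'(1)+O(h^2)$. Since $s=1+h$ and $1-a^2=h+O(h^2)$, the theorem follows. ∎

### 3.2. Arbitrary lattices

Let $L\subset\mathbb R^2$ be a lattice of covolume one. Define $Q_{aL}$, $A(aL)$ and $B(aL)$ as before, with $aL$ in place of $a\mathbb Z^2$. Put $\varepsilon_\mu=1$ on $2L$ and $\varepsilon_\mu=-1$ on $L\setminus2L$, and let
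$$
E_L(r)=\sum_{\mu\in L}\varepsilon_\mu e^{-\pi r|\mu|^2/2}.
$$

**Theorem 4.** *For $0<a<1$ and $s=a^{-2}$,*
$$
\frac s{\sqrt2}E_L(s)\le A(aL)\le\frac s{\sqrt2}E_L(2s-1).
$$
*Moreover, $E_L(1)=0$ and $E_L'>0$ on $(0,\infty)$.*

For this extension only, we quote three standard facts.

* **Janssen's formula for lattices** (see [5]). For all $f\in L^2(\mathbb R)$,
$$
Q_{aL}(f)=\frac s{\sqrt2}\sum_{\mu\in L}w_\mu\langle W(\mu/a)f,f\rangle. \tag{9}
$$
* **Metaplectic covariance** [4, Chapter 4]. For each $R\in SL_2(\mathbb R)$ there is a unitary operator $\widehat R$ with $W(Rz)=\widehat R\,W(z)\widehat R^{-1}$ for all $z\in\mathbb R^2$.
* **Jacobi's triple product.** For $0<q<1$ and $|\zeta|=1$,
$$
\vartheta(q,\zeta):=\sum_{k\in\mathbb Z}q^{k^2}\zeta^k=\prod_{n\ge1}(1-q^{2n})\,|1+q^{2n-1}\zeta|^2 .
$$

*Proof.* The product shows that $\vartheta(q,\zeta)\ge\vartheta(q,-1)$ and that $\partial_q\vartheta(q,-1)<0$.

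Let $P$ contain one vector from each pair $\pm\mu$ of primitive vectors of $L$. Group the nonzero points of $L$ along lines through the origin, and note that $\varepsilon_{k\mu}=(-1)^k$ for $\mu\in P$. The spectral theorem for each unitary $W(\mu/a)$ gives
$$
\begin{aligned}
\sum_{\mu\in L}w_\mu W(\mu/a)&=I+\sum_{\mu\in P}\big(\vartheta(w_\mu,W(\mu/a))-I\big)\\
&\ge\Big(1+\sum_{\mu\in P}\big(\vartheta(w_\mu,-1)-1\big)\Big)I=E_L(s)\,I .
\end{aligned}
$$
By (9), this proves the lower estimate.

The last equality holds for every $s>0$, and differentiating it gives $E_L'>0$. The dual lattice of $L$ is $L$ rotated by a right angle. Poisson summation therefore gives $2\sum_{\mu\in L}e^{-2\pi|\mu|^2}=\sum_{\mu\in L}e^{-\pi|\mu|^2/2}$, which says that $E_L(1)=0$.

For the upper estimate, write $L=R\mathbb Z^2$ with $R\in SL_2(\mathbb R)$. The matrix $\Delta=\operatorname{diag}(\delta,1/a)$ has determinant $s-1$, so $N=\sqrt{s-1}\,R\Delta^{-1}$ belongs to $SL_2(\mathbb R)$. Take the unit vector $f=\widehat R\,J\,\widehat N^{-1}\psi_1$. For $\mu=Rk$ with $k\in\mathbb Z^2$, formulas (5) and (6) give
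$$
\langle W(\mu/a)f,f\rangle=\varepsilon_\mu\langle W(N\Delta k)\psi_1,\psi_1\rangle=\varepsilon_\mu e^{-\pi(s-1)|\mu|^2/2}.
$$
By (9), $Q_{aL}(f)=sE_L(2s-1)/\sqrt2$. ∎

Both $E'_{R\mathbb Z^2}(r)$ and $\sum_{\mu\in R\mathbb Z^2}e^{-\pi|\mu|^2/2}$ are positive and continuous in their parameters. The proof of Theorem 1 therefore applies to the lattices $aR\mathbb Z^2$, $1/2<a<1$, with constants that are uniform for $R$ in any compact subset of $SL_2(\mathbb R)$. In particular, the constants are uniform when the fundamental domain $aR[0,1)^2$ has diameter at most a given $K$. This proves the extension stated without proof in [1, Remark 1.2].

## References

1. A. Borichev, K. Gröchenig, Yu. Lyubarskii, *Frame constants of Gabor frames near the critical density*, J. Math. Pures Appl. 94 (2010); arXiv:0909.4937.
2. M. Faulhuber, I. Shafkulovska, I. Zlotnikov, *On the frame property of Hermite functions and exploration of their frame sets*, arXiv:2403.10503; and *Asymptotic safety regions for Gabor frames generated by Hermite functions*, arXiv:2609.01296.
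3. M. Faulhuber, S. Steinerberger, *Optimal Gabor frame bounds for separable lattices and estimates for Jacobi theta functions*, J. Math. Anal. Appl. 445 (2017); arXiv:1601.02972.
4. G. B. Folland, *Harmonic Analysis in Phase Space*, Princeton University Press, 1989.
5. K. Gröchenig, S. Koppensteiner, *Gabor frames: characterizations and coarse structure*, arXiv:1803.05271.
6. K. Gröchenig, Yu. Lyubarskii, *Gabor (super)frames with Hermite functions*, Math. Ann. 345 (2009); arXiv:0804.4613.
7. A. J. E. M. Janssen, *Signal analytic proofs of two basic results on lattice expansions*, Appl. Comput. Harmon. Anal. 1 (1994), 350–354.
8. A. J. E. M. Janssen, *Duality and biorthogonality for Weyl–Heisenberg frames*, J. Fourier Anal. Appl. 1 (1995), 403–436.
9. A. J. E. M. Janssen, *Some Weyl–Heisenberg frame bound calculations*, Indag. Math. 7 (1996), 165–183.
10. T. Kloos, J. Stöckler, *Zak transforms and Gabor frames of totally positive functions and exponential B-splines*, J. Approx. Theory 184 (2014); arXiv:1311.7359.
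11. Yu. Lyubarskii, *Frames in the Bargmann space of entire functions*, in Entire and Subharmonic Functions, Adv. Soviet Math. 11, Amer. Math. Soc., 1992, 167–180.
12. K. Seip, R. Wallstén, *Density theorems for sampling and interpolation in the Bargmann–Fock space II*, J. Reine Angew. Math. 429 (1992), 107–113.
13. R. Tolimieri, R. S. Orr, *Poisson summation, the ambiguity function, and the theory of Weyl–Heisenberg frames*, J. Fourier Anal. Appl. 1 (1995), 233–247.
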